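# Sharp bounds on two-dimensional electron transport in magnetic flux vortices of arbitrary shape

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a two-dimensional electron gas in a perpendicular magnetic field that has one sign but is otherwise arbitrary. We ask how large the Hall effect and the resistance can be for a given flux. The first part treats dilute vortices or vortex clusters, with all multiple scattering inside a cluster included. We prove that at every energy the resistivities equal those of independent Aharonov–Bohm strings whose fluxes are positive and add up to the true flux, and that every such pair of resistivities can be approached. Consequently the Hall factor is always below one, and the momentum relaxation rate is below 0.725 times the mean cyclotron frequency. For flux up to $h/2e$, the thin string has both the largest resistance and the smallest Hall effect. The second part treats periodic and disordered arrays of any density. We prove that the Fermi-surface term of the Kubo Hall conductivity, with constant level broadening, is at most $[1+(\hbar/2E\tau)^2]^{1/2}$ times the weak-field Drude value.

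## I. Introduction

A two-dimensional electron gas (2DEG) under a type II superconducting film sees the applied magnetic field as a collection of Abrikosov vortices. Geim and co-workers [1] found that the Hall resistivity of such a sample drops below its classical value when the Fermi wavelength becomes comparable to the vortex diameter. The effect of the vortices is described by two efficiency factors,

$$\rho_{xy}=\rho_H^0\zeta_{xy},\qquad \rho_{xx}-\rho_{\rm imp}=\rho_H^0\zeta_{xx},\qquad \rho^0_H=\bar B/n_ee, \tag{1}$$

where $\bar B$ is the mean flux density. For dilute round vortices with flux $\alpha h/e$, Nielsen and Hedegård [2] expressed these factors through the phase shifts,

$$\zeta_{xy}=\frac1{2\pi\alpha}\sum_l\sin 2(\delta_{l+1}-\delta_l),\qquad \zeta_{xx}=\frac1{\pi\alpha}\sum_l\sin^2(\delta_{l+1}-\delta_l), \tag{2}$$

and evaluated the sums for two profiles. A thin vortex, or Aharonov–Bohm string, has $\zeta_{xx}=\sin^2(\pi\alpha)/\pi\alpha$ and $\zeta_{xy}=\sin(2\pi\alpha)/2\pi\alpha$. The latter is the Iordanskii force [3]. They also computed the Hall conductivity of a vortex lattice, and observed that it tends to lie below that of a uniform field.

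The round vortex was treated in limiting cases by Khaetskii [4] and numerically by Brey and Fertig [5]. Carreau and José [6] also obtained Eq. (2), and Reijniers, Peeters and Matulis [7] studied other round profiles. The force exerted by a string was clarified by Sonin [8] and by Shelankov [9], who also derived the resistivities of random strings with a distribution of fluxes. Desbois, Ouvry and Texier [10] calculated the Hall conductivity of random strings perturbatively. Without rotational symmetry, the singularities of the scattering matrix are known [11], as are the amplitude for distant vortices [12] and the solution for two strings [13]. In the related problem of weakly coupled skyrmions, Murata, Terasawa and Ishizuka [14] recently found that a change of shape can enhance the Hall effect considerably.

The transport results just listed concern special profiles or special limits, and they leave a basic question open. An electron can be held in a resonance inside a vortex, or be focused onto it by neighbouring vortices. Its density in the field can then be far above average, so one might expect that a well chosen profile gives more than the classical Hall effect. We show that this is impossible, and we determine exactly what is possible.

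*For every bounded field $B\ge0$ of compact support with flux $\alpha h/e$, and at every Fermi energy, there are finitely or countably many numbers $\alpha_j>0$ such that*

$$\sum_j\alpha_j=\alpha,\qquad \zeta_{xy}=\frac1{2\pi\alpha}\sum_j\sin2\pi\alpha_j,\qquad \zeta_{xx}=\frac1{\pi\alpha}\sum_j\sin^2\pi\alpha_j. \tag{3}$$

*Conversely, every pair $(\zeta_{xx},\zeta_{xy})$ of this form is a limit of pairs produced by such fields.*

This is new even for a round vortex, where it says that the fractional parts of $(\delta_{l+1}-\delta_l)/\pi$ add up to at most $\alpha$. It implies $\zeta_{xy}<1$. Our second result extends the bound on the Hall effect beyond the dilute limit.

*For every bounded periodic field $B\ge0$ with an integer number of flux quanta in a cell of any size, and with level broadening $\hbar/2\tau$, the Fermi-surface Hall conductivity at energy $E>0$ obeys*

$$\sigma_H^{\rm I}\le \frac{n_0e^2\tau}{m}\,\omega_c\tau\,\sqrt{1+\Big(\frac{\hbar}{2E\tau}\Big)^2},\qquad n_0=\frac{mE}{2\pi\hbar^2},\quad \omega_c=\frac{e\bar B}{m}. \tag{4}$$

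We know of no earlier inequalities of this kind. The proofs use several known ideas: the factorization of the Pauli Hamiltonian [15], the equality of its spectral shift with the flux [16], the monotone dependence of scattering phases on the potential [17], and averaging over a coupling constant [18]. The new step is to place the spinless Hamiltonian between the two Pauli Hamiltonians, and to use this to control the deflection of the electron.

Section II derives Eq. (3) and its consequences. The classical problem is considered in Sec. II A and the quantum problem in Sec. II B. The bounds, their optimality and a comparison with experiment follow in Secs. II C–II E. Arrays of finite density are the subject of Sec. III. Three technical arguments are placed in appendices.

## II. Scattering on a Vortex of Arbitrary Shape

We put $\hbar=2m=e=1$. The flux quantum is then $2\pi$, and an electron of energy $k^2$ has speed $v=2k$. The field is bounded and non-negative, vanishes outside a disc, and has flux $\int B\,d^2r=2\pi\alpha>0$. We call it a vortex, although it may be any finite cluster. The electrons are spinless and non-interacting, and the vortices are dilute and randomly oriented.

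Let $f_\parallel$ and $f_\perp$ be the components of the force on a wave of unit density, along and across the direction of incidence, averaged over that direction. The force balance of Ref. [2] gives Eq. (1) with

$$\zeta_{xx}+i\zeta_{xy}=-\frac{f_\parallel+if_\perp}{2\pi\alpha v}. \tag{5}$$

The signs are such that the classical Lorentz force on an undeflected beam gives $\zeta_{xy}=1$.

### A. The classical sum rule

The classical problem suggests what to look for. A particle with impact parameter $b$ turns through the total angle $\Theta=k^{-1}\int B\,ds\ge0$. With brackets denoting the average over directions,

$$\zeta_{xx}+i\zeta_{xy}=\frac{k}{2\pi\alpha}\Big\langle\int db\,(1-e^{-i\Theta})\Big\rangle,\qquad k\Big\langle\int db\,\Theta\Big\rangle\le2\pi\alpha .$$

The second relation is Liouville's theorem, and equality holds if no orbit is trapped. The flux is thus shared among deflection angles that all have the same sign. We now show that this structure survives in quantum mechanics, where the particle has no path.

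### B. Quantum dynamics

#### 1. The scattering matrix

Write $\boldsymbol\Pi=-i\nabla-\mathbf A$, $\Pi_\pm=\Pi_x\pm i\Pi_y$ and $H=\boldsymbol\Pi^2$. We embed the physical Hamiltonian in the family

$$H_t=H+tB,\qquad -1\le t\le1 .$$

From $[\Pi_x,\Pi_y]=iB$ we have

$$H_{-1}=\Pi_-\Pi_+,\qquad H_1=\Pi_+\Pi_-,\qquad \Pi_+H_{-1}=H_1\Pi_+ . \tag{6}$$

Choose a gauge with $\mathbf A=\alpha\mathbf e_\theta/r$ outside some disc, and let $D$ be a larger disc of radius $R$. The outgoing and incoming partial waves are

$$u_l^{\rm out}=\tfrac12 i^lH^{(1)}_{l-\alpha}(kr)e^{il\theta},\qquad u_l^{\rm in}=\tfrac12 i^lH^{(2)}_{l-\alpha}(kr)e^{il\theta}.$$

The order is $l-\alpha$, not its absolute value. The Bessel recurrence then gives $\Pi_+u_l=ku_{l+1}$ for both kinds of wave. On the amplitudes, $\Pi_+$ therefore acts as $kU$, where $U$ is the unitary shift $Ue_l=e_{l+1}$.

A solution of $(H_t-k^2)\psi=0$ has the exterior form

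$$\psi=\sum_l\big(a_lu_l^{\rm in}+b_lu_l^{\rm out}\big),\qquad b=S_ta. \tag{7}$$

Let $\psi_l$ be the solution with $a=e_l$. Appendix A establishes the following facts.

- The matrix $S_t$ is unitary. It differs by a trace class operator from the diagonal matrix $S^{AB}$, whose entries are $1$ for $l>\alpha$ and $e^{-2\pi i\alpha}$ for $l\le\alpha$.
- The norm of $\psi_l$ in the Sobolev space $H^1(D)$ decays faster than any power of $l$.
- The solutions depend smoothly on $t$, and continuously on $\kappa$ under $B\to\kappa B$, $0\le\kappa\le1$. The decay is uniform in both parameters.

Let $\psi'$ be a solution with amplitudes $a',b'$, and let $g$ be any function whose exterior expansion has amplitudes $a,b$. Green's theorem and the Wronskian of the Hankel functions give

$$\langle\psi',(H_t-k^2)g\rangle=-2i\big(\langle b',b\rangle-\langle a',a\rangle\big). \tag{8}$$

#### 2. The force

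The Lorentz force operator is $F=F_x+iF_y=i[H,\Pi_+]=-i(B\Pi_++\Pi_+B)$. Write $S=S_0$, and use Eq. (8) with $g=\Pi_+\psi_l$, whose amplitudes are $kUe_l$ and $kUSe_l$. This gives

$$\langle\psi_{l'},F\psi_l\rangle=2k\,(S^\dagger US-U)_{l'l}.$$

The wave of unit density incident in the direction $\varphi$ is $\sum_le^{-il\varphi}\psi_l$. We multiply the force on it by $e^{-i\varphi}$, to refer it to the direction of incidence, and average over $\varphi$. Only the terms $l'=l+1$ survive, and Eq. (5) becomes

$$\zeta_{xx}+i\zeta_{xy}=\frac{{\rm Tr}\,(1-W^\dagger)}{2\pi\alpha},\qquad W=S^\dagger U^\dagger SU. \tag{9}$$

For a round vortex $W$ is diagonal with entries $e^{2i(\delta_{l+1}-\delta_l)}$, and we recover Eq. (2).

In general, write $S=S^{AB}Z$ with $Z-1$ of trace class. Then $W=Z^\dagger W^{AB}(U^\dagger ZU)$, where $W^{AB}$ has one diagonal entry $e^{2\pi i\alpha}$ and all others equal to 1. Hence $W-1$ is of trace class and

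$$\det W=e^{2\pi i\alpha}. \tag{10}$$

This fixes the sum of the eigenphases only modulo $2\pi$, and it says nothing about their signs. For that we need $B\ge0$.

#### 3. The quantum sum rule

By Eq. (6), $\Pi_+$ maps solutions for $H_{-1}$ to solutions for $H_1$. Comparing amplitudes,

$$S_{-1}=U^\dagger S_1U. \tag{11}$$

Next we differentiate with respect to $t$. The function $g=\partial_t\psi_l$ satisfies $(H_t-k^2)g=-B\psi_l$ and has amplitudes $0$ and $\dot S_te_l$. Equation (8) gives

$$\dot S_t=-iS_tK_t,\qquad (K_t)_{l'l}=\frac12\int B\,\bar\psi_{l'}\psi_l\,d^2r. \tag{12}$$

The matrix $K_t$ is of trace class, and it is non-negative because $B\ge0$.

Now follow $S_t$ as $t$ decreases from $0$ to $-1$, and then follow $U^\dagger S_tU$ as $t$ decreases from $1$ to $0$. By Eq. (11) the two pieces join, and together they lead from $S$ to $U^\dagger SU$. Multiplying on the left by $S^\dagger$, we obtain a path $W(s)$ from $1$ to $W$ with

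$$\frac{dW}{ds}=iW(s)K(s),\qquad K(s)\ge0,\qquad L\equiv\int{\rm Tr}\,K(s)\,ds=\int_{-1}^1{\rm Tr}\,K_t\,dt. \tag{13}$$

Integrating $d\ln\det W/ds=i\,{\rm Tr}\,K$ gives $\det W=e^{iL}$. By Eq. (10), $L-2\pi\alpha$ is a multiple of $2\pi$. Under $B\to\kappa B$ this difference is continuous in $\kappa$, and it vanishes at $\kappa=0$. Therefore

$$L=2\pi\alpha. \tag{14}$$

Resonances can make ${\rm Tr}\,K_t$ very large for particular $t$, but its integral is fixed by the flux.

#### 4. Equivalent strings

Write the eigenvalues of $W$ other than 1 as $e^{2\pi i\alpha_j}$ with $0<\alpha_j<1$, counted with multiplicity. Along a path with a non-negative generator the eigenphases can only increase. Appendix B makes this precise and shows that $2\pi\sum_j\alpha_j\le L$. By Eqs. (10) and (14),

$$\alpha-\sum_j\alpha_j\in\{0,1,2,\dots\}. \tag{15}$$

We add this number of further fluxes $\alpha_j=1$, which contribute nothing to the trace. Equation (9) then becomes Eq. (3), with all $\alpha_j$ in $(0,1]$. This proves the direct half of the first result.

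### C. Bounds on the resistivities

Equation (3) expresses $(\zeta_{xx},\zeta_{xy})$ as an average, with weights $\alpha_j/\alpha$, of the points

$$\Big(\frac{\sin^2x}{x},\ \frac{\sin2x}{2x}\Big),\qquad x=\pi\alpha_j\in(0,\pi].$$

The extreme values of these two functions give, for every flux, shape and energy,

$$-0.218<\zeta_{xy}<1,\qquad 0\le\zeta_{xx}<0.725. \tag{16}$$

The lowest Hall factor belongs to a string with $\alpha\approx0.715$, and the largest $\zeta_{xx}$ to a string with $\alpha\approx0.371$. The vortex contribution to the momentum relaxation rate is $\omega_c\zeta_{xx}$, so it is always below $0.725\,\omega_c$.

The two factors also constrain each other. Concavity gives $\sin s\ge(s/x)\sin x$ for $0\le s\le x\le\pi$. Hence

$$1-\frac{\sin2x}{2x}=\frac2x\int_0^x\sin^2s\,ds\ge\frac23\sin^2x\ge\frac23\Big(\frac{\sin^2x}{x}\Big)^2 .$$

Averaging and using the convexity of the square, we find

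$$1-\zeta_{xy}\ge\tfrac23\,\zeta_{xx}^2. \tag{17}$$

Thus a vortex that causes resistance must lose Hall effect. The constant $2/3$ is approached by strings of small flux.

Finally, let $\alpha\le1/2$, which includes the Abrikosov vortex. The function $\sin 2x/2x$ decreases on $(0,\pi/2]$. Also,

$$\sin^2(x+y)-\sin^2x-\sin^2y=2\sin x\sin y\cos(x+y)\ge0$$

for $x,y\ge0$ with $x+y\le\pi/2$. Applying these facts to Eq. (3) gives

$$\zeta_{xy}\ge\frac{\sin2\pi\alpha}{2\pi\alpha},\qquad \zeta_{xx}\le\frac{\sin^2\pi\alpha}{\pi\alpha}\qquad(\alpha\le\tfrac12). \tag{18}$$

No redistribution of the flux gives a smaller Hall effect, or a larger resistance, than the thin string.

### D. Optimality

Let $\alpha_1,\dots,\alpha_N$ be distinct numbers in $(0,1)$ with sum $\alpha$. Place vortices with these fluxes and radius $r_0$ on a line, with spacing $d$. Appendix C shows that, as $r_0\to0$ and $d\to\infty$, one can choose $k\in[1,2]$ so that $W$ has an eigenvalue converging to each $e^{2\pi i\alpha_j}$.

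These eigenvalues use up the whole flux. By Eq. (15), the sum of all the other equivalent fluxes tends to zero. Hence the efficiency factors converge to the values in Eq. (3). Rescaling lengths brings $k$ to any prescribed value.

Now take an arbitrary family in Eq. (3). Splitting off integer parts as separate unit fluxes, we may assume $\alpha_j\le1$. Truncate the family, lower the remaining members slightly so that they are distinct and below 1, and collect the deficit in one further small flux, distinct from the rest. This approximates the family in $\ell^1$ by one of the kind just treated. The sums in Eq. (3) are Lipschitz in $\ell^1$, so the converse half of the first result follows.

Up to closure, Eq. (3) is therefore the complete list of possible resistivities.

### E. Comparison with experiment

Nielsen and Hedegård fitted the measured Hall factor with a core radius of 50 nm. At $n_e=3.65\times10^{10}\,{\rm cm^{-2}}$ this profile predicts $d\rho_{xx}/dB=0.55\ \Omega/{\rm G}$, whereas the measured value they quote is $0.06\ \Omega/{\rm G}$. Since $1/n_ee=1.71\ \Omega/{\rm G}$, these correspond to $\zeta_{xx}\approx0.32$ and $\zeta_{xx}\approx0.035$.

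By Eq. (17), the fitted profile suppresses the Hall factor by more than 6% at this density. On the other hand, suppose that a vortex with $\alpha=1/2$ has $\zeta_{xx}\approx0.035$. The angles $\vartheta_j=2\pi\alpha_j\le\pi$ then satisfy $\sum_j(1-\cos\vartheta_j)=\pi\zeta_{xx}<0.12$, so each is below $1/2$. In that range $\vartheta-\sin\vartheta<0.18\,(1-\cos\vartheta)$, and

$$1-\zeta_{xy}=\frac1\pi\sum_j(\vartheta_j-\sin\vartheta_j)<0.18\,\zeta_{xx}<0.007 .$$

No non-negative profile reproduces both the measured resistance and the fitted Hall suppression. Within the theory of independent vortices, the discrepancy cannot be removed by changing their shape.

## III. Hall Effect in an Array of Finite Density

### A. Introduction

We now drop the assumption of low density. Let $B\ge0$ be bounded and periodic, with $p\ge1$ flux quanta in a cell of area $\Omega$, so that $\bar B=2\pi p/\Omega$. The cell may contain any number of vortices in any positions. This covers both Abrikosov lattices and disordered samples with periodic boundary conditions. We fix a Bloch vector, so that each $H_t$ has discrete spectrum. The bound will hold for each Bloch vector, and hence for the average.

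Impurities are represented by a constant broadening $\eta=1/2\tau$. Put $z=E+i\eta$ and

$$G_t=(H_t-z)^{-1}=P_t+iQ_t,$$

with $P_t$ and $Q_t$ Hermitian. They are the functions $P(\lambda)={\rm Re}\,(\lambda-z)^{-1}$ and $Q(\lambda)={\rm Im}\,(\lambda-z)^{-1}$ of $H_t$. These satisfy

$$P^2+Q^2=Q/\eta,\qquad P=(\lambda-E)Q/\eta. \tag{19}$$

Středa [19] divided the Kubo Hall conductivity into a Fermi-surface term $\sigma_H^{\rm I}$ and a thermodynamic term $\partial n/\partial B$. The first is the counterpart of the Boltzmann conductivity. In our units it is

$$\sigma_H^{\rm I}=\frac{J(0,0)}{\pi\Omega},\qquad J(s,t)={\rm Tr}\,[Q_s\Pi_+P_t\Pi_-]-{\rm Tr}\,[Q_t\Pi_-P_s\Pi_+]. \tag{20}$$

Formally $J=-{\rm Im}\,{\rm Tr}\,[G_s^\dagger\Pi_+G_t\Pi_-]$. We have given the two Green functions separate parameters. The traces in Eq. (20) converge absolutely and are differentiable in $s$ and $t$. Indeed, the eigenvalues grow linearly with their index, so $Q_t$ and $\Pi_\pm Q_t$ are of trace class, while $\Pi_\pm P_t\Pi_\mp$ is bounded.

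### B. Counting the levels

Let $\lambda_1(t)\le\lambda_2(t)\le\dots$ be the eigenvalues of $H_t$. They are non-decreasing in $t$. For a periodic field with $p$ flux quanta per cell, $H_{-1}$ has exactly $p$ zero modes at each Bloch vector and $H_1$ has none [15,20]. By Eq. (6) their non-zero spectra coincide. Thus

$$\lambda_1(-1)=\dots=\lambda_p(-1)=0,\qquad \lambda_n(1)=\lambda_{n+p}(-1).$$

As $t$ runs from $-1$ to $1$, the levels therefore sweep almost every positive energy exactly $p$ times. The Hellmann–Feynman theorem gives, for every continuous function $u\ge0$,

$$\int_{-1}^1{\rm Tr}\,[B\,u(H_t)]\,dt=\sum_n\int_{\lambda_n(-1)}^{\lambda_n(1)}u\,d\lambda=p\int_0^\infty u\,d\lambda. \tag{21}$$

This replaces Eq. (14).

### C. The bound on the Hall conductivity

By Eq. (6), $\Pi_+f(H_{-1})\Pi_-=H_1f(H_1)$ for $f=P,Q$. Hence

$$J(s,-1)={\rm Tr}\,[Q_sH_1P_1]-{\rm Tr}\,[P_sH_1Q_1], \tag{22}$$

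and in particular $J(1,-1)=0$. We go from $(1,-1)$ to $(0,-1)$ and then to $(0,0)$, bounding the increase of $J$ on each leg. From $\dot G=-GBG$ we have

$$\dot P=QBQ-PBP,\qquad \dot Q=-PBQ-QBP. \tag{23}$$

On the first leg we evaluate the derivative of Eq. (22) in an eigenbasis of $H_1$. For an eigenvector $\phi$ with eigenvalue $\lambda$, put

$$x=B^{1/2}P_s\phi,\qquad y=B^{1/2}Q_s\phi,\qquad w=\frac{\lambda}{\lambda-z}.$$

Its contribution to $-\partial_sJ(s,-1)$ is ${\rm Im}\,(\bar w\xi)$, where

$$\xi=\|x\|^2-\|y\|^2+2i\,{\rm Re}\langle x,y\rangle,\qquad |\xi|\le\|x\|^2+\|y\|^2 .$$

For real $\lambda$, the number $w$ lies on the circle with centre $\frac12+iE/2\eta$ and radius $|z|/2\eta$. The contribution is therefore at most

$${\rm Re}\langle x,y\rangle-\frac{E}{2\eta}\big(\|x\|^2-\|y\|^2\big)+\frac{|z|}{2\eta}\big(\|x\|^2+\|y\|^2\big).$$

This expression no longer contains $\lambda$. Summing over $\phi$ and using Eq. (19), we obtain

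$$-\partial_sJ(s,-1)\le{\rm Tr}\,[B\,u(H_s)],\qquad u(\lambda)=\frac{\lambda Q(\lambda)^2}{\eta}+\frac{|z|-E}{2\eta^2}\,Q(\lambda). \tag{24}$$

Both terms of $u$ are non-negative for $\lambda\ge0$.

On the second leg put $X=\Pi_+P_tB^{1/2}$ and $Y=\Pi_+Q_tB^{1/2}$. Equations (20) and (23) give

$$\partial_tJ(0,t)={\rm Tr}\,[Q_0(YY^\dagger-XX^\dagger)]+{\rm Tr}\,[P_0(XY^\dagger+YX^\dagger)].$$

We evaluate this in an eigenbasis of $H_0$. For an eigenvector $\phi$, put $x=X^\dagger\phi$ and $y=Y^\dagger\phi$, and let $P$ and $Q>0$ be taken at its eigenvalue. By Eq. (19) its contribution is

$$Q\|y\|^2-Q\|x\|^2+2P\,{\rm Re}\langle x,y\rangle=\frac{\|y\|^2}{\eta}-Q\Big\|x-\frac PQy\Big\|^2\le\frac{\|y\|^2}{\eta}.$$

Since $\Pi_-\Pi_+=H_t-(1+t)B\le H_t$, summation gives

$$\partial_tJ(0,t)\le\frac1\eta{\rm Tr}\,[Y^\dagger Y]\le\frac1\eta{\rm Tr}\,[B\,H_tQ_t^2]\le{\rm Tr}\,[B\,u(H_t)]. \tag{25}$$

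Integrate Eq. (24) over $0\le s\le1$ and Eq. (25) over $-1\le t\le0$. Together the two legs cover the interval in Eq. (21), so $J(0,0)\le p\int_0^\infty u\,d\lambda$. With $\beta=\arg z$, the integrals are

$$\int_0^\infty Q\,d\lambda=\pi-\beta,\qquad \int_0^\infty\frac{\lambda Q^2}{\eta}\,d\lambda=\frac{\eta+E(\pi-\beta)}{2\eta^2}. \tag{26}$$

Using $\eta=|z|\sin\beta\le|z|\beta$, we conclude that

$$J(0,0)\le p\,\frac{\eta+|z|(\pi-\beta)}{2\eta^2}\le\frac{\pi p|z|}{2\eta^2},\qquad\text{so}\qquad \sigma_H^{\rm I}\le\frac{\bar B\,|z|\,\tau^2}{\pi}. \tag{27}$$

In ordinary units this is Eq. (4). It does not depend on the size of the cell or on the arrangement of the flux.

The constant cannot be lowered. In a uniform field the levels are $\lambda_n=(2n+1)B$, each $p$-fold degenerate, and

$$J(0,0)=p\sum_{n\ge1}\frac{4nB^2\eta}{|\lambda_{n-1}-z|^2\,|\lambda_n-z|^2}.$$

As $B\to0$, $J(0,0)/p$ tends to the second integral in Eq. (26). The ratio of $\sigma_H^{\rm I}$ to its bound then tends to one as $E\tau\to\infty$.

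## IV. Conclusion

In Sec. II we determined, up to closure, all the resistivities that dilute vortices of one sign and given flux can produce. Every vortex or cluster acts as a set of independent strings that share its flux. This yields the bounds (16)–(18). It also shows that the mismatch with experiment noted in Ref. [2] is not caused by the assumed profile.

In Sec. III we showed that the bound on the Hall effect persists at any vortex density, for ordered and disordered arrays, with all interference between vortices included.

The results have definite limits. The sign condition is essential, since a field of almost zero net flux still scatters. Impurities enter only through a relaxation time. Equation (4) is informative for $\omega_c\tau\lesssim1$, and it does not bound the thermodynamic term $\partial n/\partial B$. It says nothing about the clean limit $\tau\to\infty$, in which the lattice calculations of Ref. [2] were made.

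## Appendix A: Construction of the scattering states

In the Coulomb gauge $\mathbf A$ is bounded, and its first derivatives are locally in $L^q$ for every finite $q$. Outside a disc containing the field, $\mathbf A-\alpha\mathbf e_\theta/r$ is a gradient, and we remove it by a smooth gauge transformation. Solutions are then locally in $H^2$, so $\Pi_+\psi$ is locally in $H^1$. This justifies the use of Eqs. (6) and (8) in the weak sense.

Put $h_l=H^{(1)}_{l-\alpha}(kR)$ and $\psi(R,\theta)=\sum_lf_le^{il\theta}$. Matching to Eq. (7) at $r=R$ gives

$$\partial_r\psi-\Lambda\psi=-\sum_l\frac{2i^{l+1}a_l}{\pi Rh_l}e^{il\theta},\qquad b_l=-\frac{\bar h_l}{h_l}a_l+\frac{2i^{-l}f_l}{h_l}. \tag{A1}$$

Here $\Lambda$ multiplies $e^{il\theta}$ by $\Lambda_l=kH^{(1)\prime}_{l-\alpha}(kR)/h_l$. The Wronskian gives ${\rm Im}\,\Lambda_l>0$. The large-order expansions give $\Lambda_l=-|l-\alpha|/R+O(1)$. They also show that $1/h_l$ and $S_l^{AB}+\bar h_l/h_l$ decay faster than any power of $l$. These estimates are uniform for bounded $\alpha$.

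The interior problem corresponds to the form

$$\int_D\big(|\boldsymbol\Pi\psi|^2+(tB-k^2)|\psi|^2\big)-\oint_{\partial D}\bar\psi\,\Lambda\psi$$

on $H^1(D)$. It is coercive up to a compact term, so the Fredholm alternative applies. If $a=0$, taking the imaginary part gives $f_l=0$ for all $l$. Then $\psi$ vanishes outside $D$, and hence everywhere by unique continuation. The problem is therefore uniquely solvable, with a bounded inverse.

The inverse is analytic in $t$. It is continuous under $B\to\kappa B$, because $\Lambda_l/(1+|l|)$ is continuous in $\alpha$ uniformly in $l$. The factors $1/h_l$ in Eq. (A1) give the decay of $\psi_l$, and show that $S_t-S^{AB}$ is of trace class. Equation (8) gives $S_t^\dagger S_t=1$. An isometry that differs from a unitary operator by a compact one has index zero, so $S_t$ is unitary.

We also need a bound on $n(\mathbf r,k)=\sum_l|\psi_l(\mathbf r)|^2$ at $t=0$. Let $f$ be a source supported in $D$, and solve the same boundary problem with $a=0$. For ${\rm Im}\,k>0$ the solution is $g=(H-k^2)^{-1}f$, which is therefore continuous up to the real axis. If $b$ is its outgoing amplitude there, Green's theorem gives

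$$\langle\psi_l,f\rangle=-2i(S^\dagger b)_l,\qquad {\rm Im}\langle f,g\rangle=\|b\|^2 .$$

By Stone's formula, the spectral measure of $f$ for $k>0$ is $\sum_l|\langle\psi_l,f\rangle|^2\,k\,dk/2\pi$.

The diamagnetic inequality $|e^{-H}f|\le e^{\Delta}|f|$ [21] gives $\langle f,e^{-H}f\rangle\le\|f\|_1^2/4\pi$. Let $f$ tend to a delta function and use Fatou's lemma. Since $R$ is arbitrary, we obtain for every point and every field

$$\int_1^2n(\mathbf r,k)\,dk\le e^4/2. \tag{A2}$$

## Appendix B: Eigenphases along a positive path

Let $W(s)$ satisfy Eq. (13) with $W(0)=1$, where $K(s)\ge0$ is piecewise continuous in trace norm. Write the eigenvalues other than 1 at the endpoint as $e^{i\vartheta_j}$ with $0<\vartheta_j<2\pi$. We show that $\sum_j\vartheta_j\le L$.

Suppose first that $K$ is piecewise constant and acts in a fixed finite-dimensional subspace. On each piece $W(s)$ is an analytic family of unitary matrices. It has analytic eigenphases $\gamma_j(s)$ and orthonormal eigenvectors $v_j(s)$ [22], and

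$$\dot\gamma_j=\langle v_j,Kv_j\rangle\ge0,\qquad \sum_j\dot\gamma_j={\rm Tr}\,K .$$

Join the phases continuously, starting from zero. Their final values are non-negative and add up to $L$. Reduction modulo $2\pi$ can only decrease them, which proves the claim in this case.

In general, approximate $K$ by non-negative step functions compressed to $|l|\le n$, with convergence in $\int\|\cdot\|_1\,ds$. Then $L_n\to L$, and $W_n\to W$ in norm by Duhamel's formula. The eigenvalues of $W$ other than 1 are isolated and have finite multiplicity. Any finite set of them is therefore a limit of eigenvalues of $W_n$. Every finite partial sum of the $\vartheta_j$ is thus at most $L$, and so is the full sum.

## Appendix C: Distant thin vortices

Consider the configuration of Sec. II D, with the vortices on the $x$-axis and $r_0<1$. We represent an amplitude $a$ by the function $\hat a(\varphi)=\sum_la_le^{il\varphi}$, on which $U$ acts as multiplication by $e^{i\varphi}$. At large distance Eq. (7) reads

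$$\psi\simeq(2\pi kr)^{-1/2}\big[e^{i\Phi}\,\hat b(\theta)+e^{-i\Phi}\,\hat a(\theta+\pi)\big],\qquad \Phi=kr-\tfrac\pi4+\tfrac{\pi\alpha}2. \tag{C1}$$

A shift of the origin multiplies $\hat a$ and $\hat b$ by the same phase function. This commutes with $U$, so the spectrum of $W$ is unchanged. We may therefore fix $j$ and place vortex $j$ at the origin.

Let $S^j$ be the matrix $S^{AB}$ for flux $\alpha_j$, and let $\psi^j_a$ be the exact solution for that single string. For a finite sequence $a$, it is a finite combination of the functions $J_{|l-\alpha_j|}(kr)e^{il\theta}$.

Call a finite sequence admissible if its sum vanishes over each of the four classes defined by $l$ even or odd, and $l\ge1$ or $l\le0$. Each class is infinite, so admissible sequences are dense in $\ell^2$. For an admissible $a$, both $\hat a$ and $\widehat{S^ja}$ vanish at $\varphi=0$ and $\varphi=\pi$. The Bessel expansions then give, uniformly for $1\le k\le2$,

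$$|\psi_a^j|+|\nabla\psi_a^j|\le C|x|^{-3/2}\qquad(|y|\le2,\ |x|\ge1),$$

$$|\psi_a^j|+r|\nabla\psi_a^j|\le Cr^\mu\qquad(r\le2),\qquad \mu=\min(\alpha_j,1-\alpha_j).$$

Take a smooth cutoff $\chi$ that vanishes for $r\le r_0$ and on the two half-strips $|y|\le1$, $|x|\ge d/2$. The half-strips contain all the other vortices. Let $\chi$ rise to one over a distance $r_0$ from the disc, and over a unit distance from the half-strips.

Outside the disc and the half-strips the field vanishes, and every loop encloses only vortex $j$. In that region $\mathbf A=\alpha_j\mathbf e_\theta/r+\nabla\gamma$ with $\gamma$ single valued. Put $g=\chi e^{i\gamma}\psi_a^j$. The error $f=(H-k^2)g$ contains only terms with derivatives of $\chi$. The two estimates above give $|f|\le f_*$ with a $k$-independent function $f_*$ satisfying

$$\|f_*\|_1\le C\,(r_0^\mu+d^{-1/2}).$$

At large $r$, $\gamma$ equals $(\alpha-\alpha_j)\theta$ plus a constant in each half-plane. Hence $g$ and its radial derivative have the asymptotic form (C1), in the mean square over angles, with amplitudes $M_{\rm in}a$ and $M_{\rm out}S^ja$. Here $M_{\rm in}$ and $M_{\rm out}$ are multiplications by functions of modulus one. They do not depend on $a$, and they commute with $U$.

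Green's theorem on a disc of increasing radius gives Eq. (8) for $g$ and $\psi'=\psi_l$, that is,

$$\langle\psi_l,f\rangle=-2i\big(S^\dagger M_{\rm out}S^ja-M_{\rm in}a\big)_l .$$

By Minkowski's inequality,

$$2\,\|M_{\rm out}S^ja-SM_{\rm in}a\|\le\int f_*(\mathbf r)\,n(\mathbf r,k)^{1/2}\,d^2r .$$

Integrating over $k$ and using Eq. (A2), we find

$$\int_1^2\|M_{\rm out}S^ja-SM_{\rm in}a\|\,dk\to0\qquad(r_0\to0,\ d\to\infty). \tag{C2}$$

All operators in Eq. (C2) are unitary, so by density it holds for every $a\in\ell^2$.

Apply Eq. (C2) to $e_0$ and $e_1$, for which $S^je_0=e^{-2\pi i\alpha_j}e_0$ and $S^je_1=e_1$. With the unit vector $w=M_{\rm in}e_0$, and with errors that vanish in $L^1(dk)$,

$$Sw\simeq e^{-2\pi i\alpha_j}M_{\rm out}e_0,\qquad SUw\simeq UM_{\rm out}e_0 .$$

It follows that $Ww\simeq e^{2\pi i\alpha_j}w$. Since $W$ is unitary, the distance from $e^{2\pi i\alpha_j}$ to its spectrum tends to zero in $L^1(dk)$.

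Add these distances for $j=1,\dots,N$, and choose a $k$ at which the sum is no larger than its mean. The points $e^{2\pi i\alpha_j}$ are distinct and different from 1, so each is approached by a separate eigenvalue of $W$. This is the statement used in Sec. II D.

## References

[1] A. K. Geim, S. J. Bending and I. V. Grigorieva, Phys. Rev. Lett. **69**, 2252 (1992); A. K. Geim, S. J. Bending, I. V. Grigorieva and M. G. Blamire, Phys. Rev. B **49**, 5749 (1994).

[2] M. Nielsen and P. Hedegård, Phys. Rev. B **51**, 7679 (1995); arXiv:cond-mat/9411024.

[3] S. V. Iordanskii, Sov. Phys. JETP **22**, 160 (1966).

[4] A. V. Khaetskii, J. Phys.: Condens. Matter **3**, 5115 (1991).

[5] L. Brey and H. A. Fertig, Phys. Rev. B **47**, 15961 (1993).

[6] M. Carreau and J. V. José, arXiv:cond-mat/9404057.

[7] J. Reijniers, F. M. Peeters and A. Matulis, Phys. Rev. B **64**, 245314 (2001).

[8] E. B. Sonin, Phys. Rev. B **55**, 485 (1997).

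[9] A. Shelankov, Europhys. Lett. **43**, 623 (1998); Phys. Rev. B **62**, 3196 (2000).

[10] J. Desbois, S. Ouvry and C. Texier, Nucl. Phys. B **500**, 486 (1997).

[11] D. R. Yafaev, *Scattering by magnetic fields*, arXiv:math/0501544.

[12] H. T. Ito and H. Tamura, Publ. Res. Inst. Math. Sci. **37**, 531 (2001).

[13] E. Bogomolny, arXiv:1508.04616.

[14] K. Murata, R. Terasawa and H. Ishizuka, arXiv:2610.11244.

[15] Y. Aharonov and A. Casher, Phys. Rev. A **19**, 2461 (1979).

[16] R. Musto, L. O'Raifeartaigh and A. Wipf, Phys. Lett. B **175**, 433 (1986); D. Bollé, F. Gesztesy, H. Grosse, W. Schweiger and B. Simon, J. Math. Phys. **28**, 1512 (1987).

[17] T. Kato, Hadronic J. **1**, 134 (1978).

[18] M. Sh. Birman and M. Z. Solomyak, J. Soviet Math. **3**, 408 (1975).

[19] P. Středa, J. Phys. C **15**, L717 (1982).

[20] B. A. Dubrovin and S. P. Novikov, Sov. Phys. JETP **52**, 511 (1980).

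[21] J. Avron, I. Herbst and B. Simon, Duke Math. J. **45**, 847 (1978).

[22] T. Kato, *Perturbation Theory for Linear Operators* (Springer, Berlin, 1976), Ch. II.
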